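# One layer at a time: a short proof of the Budd–Curien theorem on planar maps with high degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd and Curien proved that infinite Boltzmann planar maps with high vertex degrees have a phase transition. In the dilute phase, hulls of balls grow polynomially and have a scaling limit. In the dense phase they grow exponentially. We give a short proof of both statements. Up to an explicit density, one layer of the exploration is a two-dimensional random walk stopped at a first passage time. The dilute phase then follows from the law of large numbers for this walk, and the dense phase from its stable limit theorem. In a separate complement we compute the exponential growth rate.

## 1. The theorem

**The model.** Give a rooted bipartite planar map the weight $w(\mathfrak m)=\prod_f q_{\deg(f)/2}$, the product being over the non-root faces. Let $W^{(\ell)}$ be the total weight of the finite maps whose root face has degree $2\ell$. For $\ell=0$ the only such map is a single vertex. A *Boltzmann disc* of perimeter $2\ell$ is such a map sampled proportionally to its weight.

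As in [BC], the sequence $\mathbf q$ is admissible, critical and non-generic in the sense of [LGM, BBG], with parameters $c,\kappa>0$ and $a\in(3/2,5/2)$. Then
$$\nu(k)=q_{k+1}\kappa^{-k}\quad(k\ge0),\qquad \nu(-k)=2W^{(k-1)}\kappa^{k}\quad(k\ge1)$$
is a probability measure on $\mathbb Z$, and as $k\to\infty$,
$$\nu(k)\sim c\,k^{-a},\qquad \nu(-k)\sim \frac{c}{\cos\pi a}\,k^{-a}.\tag{1}$$
We assume $a\ne2$ and put
$$\alpha=a-1,\qquad \beta=a-\tfrac12 .$$
Let $B_\infty$ be the infinite one-ended $\mathbf q$-Boltzmann map, with its root edge opened into a root face of degree 2. Distances are graph distances in the dual map, measured from the root face.

**Peeling by layers.** After $n$ steps the explored region has one hole, bounded by a cycle of $2P_n$ edges, and it has $V_n$ vertices not on this cycle. We start from the root face, so $P_0=1$. Peeling a boundary edge either attaches a new face to it or glues it to another boundary edge. A gluing splits the hole in two, and the finite part is filled in.

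At the start of a *layer*, all boundary edges are called *old*. Boundary edges created during the layer are *new*. The old edges form an arc, and we always peel its leftmost edge. (If there is no new edge, any edge may be chosen; the choice affects none of the laws below.) The layer ends when no old edge remains.

Let $\theta_r$ be the time at which $r$ layers are complete, and put $H_n=r$ for $\theta_r\le n<\theta_{r+1}$. A layer explores the dual edges that cross its old edges and fills in the finite holes. By induction, the region explored at time $\theta_r$ is the hull of the dual ball of radius $r$. Its half-perimeter is $P_{\theta_r}$ and its volume is $V_{\theta_r}$.

**The limit objects.** Let $S$ be the strictly $\alpha$-stable process with Lévy measure
$$\big(\mathbf 1_{x>0}+\mathbf 1_{x<0}/\cos\pi a\big)\,|x|^{-a}\,dx .$$
Let $S^\uparrow$ be $S$ started from 0 and conditioned to stay positive. Let $\xi_\bullet>0$ have Laplace transform $\exp(-(\Gamma(1+\beta)\lambda)^{1/\beta})$. Integrating over $\lambda$ gives $\mathbb E[1/\xi_\bullet]=1$, so $\mathbb E\varphi(\xi)=\mathbb E[\varphi(\xi_\bullet)/\xi_\bullet]$ defines a random variable $\xi$. Attach independent copies $\xi_u$ of $\xi$ to the negative jumps of $S^\uparrow$, and set
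$$Z_t=\sum_{u\le t,\ \Delta S^\uparrow_u<0}\xi_u\,|\Delta S_u^\uparrow|^\beta .$$
The constants are
$$\mathsf p_q=c^{1/\alpha},\qquad \mathsf b_q=\frac{2\kappa\cos\pi a}{c\sqrt\pi},\qquad \mathsf v_q=\mathsf b_q\mathsf p_q^{\beta},\qquad \mathsf a_q=\frac12\Big(1+\sum_{k\ge0}(2k+1)\nu(k)\Big).$$
We write $\Rightarrow$ for convergence in law, in the Skorokhod $J_1$ topology when it concerns processes.

**Theorem 1** (Budd–Curien [BC, Theorems 4.2 and 5.3]).

**(A)** *Let $2<a<5/2$ and $I_t=\frac{\mathsf a_q}{2\mathsf p_q}\int_0^t du/S^\uparrow_u$. As $n\to\infty$,*
$$\left(\frac{P_{\lfloor nt\rfloor}}{n^{1/\alpha}},\frac{V_{\lfloor nt\rfloor}}{n^{\beta/\alpha}},\frac{H_{\lfloor nt\rfloor}}{n^{1-1/\alpha}}\right)_{t\ge0}\Rightarrow\big(\mathsf p_qS^\uparrow_t,\ \mathsf v_qZ_t,\ I_t\big)_{t\ge0}.\tag{2}$$
*Consequently, as $r\to\infty$,*
$$\left(\frac{P_{\theta_{\lfloor rt\rfloor}}}{r^{1/(a-2)}},\frac{V_{\theta_{\lfloor rt\rfloor}}}{r^{\beta/(a-2)}}\right)_{t\ge0}\Rightarrow\big(\mathsf p_qS^\uparrow_{I^{-1}(t)},\ \mathsf v_qZ_{I^{-1}(t)}\big)_{t\ge0}.\tag{3}$$

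**(B)** *Let $3/2<a<2$. There is $\mathsf c_a\in(0,\infty)$, depending only on $a$, such that in probability*
$$r^{-1}\log P_{\theta_r}\to\mathsf c_a,\qquad r^{-1}\log V_{\theta_r}\to\beta\,\mathsf c_a .$$

Theorem 5.3 of [BC] is printed without the bar that denotes hulls, but its notation and its proof refer to hulls, as does the introduction of [BC].

## 2. Previous proofs and what is new

The proof of (A) in [BC] adapts the method of Curien and Le Gall [CLG], and refers to that paper for several steps. It requires:

- an analysis of a three-component Markov chain, showing that the old and new arcs are both long most of the time;
- a martingale law of large numbers for the number of swallowed edges;
- a passage from swallowed edges to heights;
- a drift computation for an interpolated height, together with asymptotics for $\mathbb E[1/P_n]$ obtained from a cycle lemma and a local limit theorem.

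The proof of (B) in [BC] constructs a continuum peeling by layers and proves convergence to it. It also uses local large deviation estimates, Tanaka's decomposition and tail estimates for ladder variables.

For a book treatment see [Cu], and for the case $a=2$ see [BCM]. Kammerer [Kam] obtains upper bounds on dual distances by another route, through first passage percolation geodesics. I know of no proof of Theorem 1 substantially simpler than the original.

**The proof below uses none of the ingredients just listed.** It rests on four observations.

1. One layer is an explicit functional of a random walk with i.i.d. steps (Lemma 2). The interaction between the two arcs is absorbed into a running minimum.
2. In the dilute phase, each large layer adds about $1/\mathsf a_q$ to the clock $T_n=\sum_{i<n}1/(2P_i)$. So $H_n/T_n\to\mathsf a_q$ almost surely, and the height needs no separate tightness estimate.
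3. In the dense phase, the required moment bound is Wald's identity, and $\mathsf c_a$ is positive because it is twice a relative entropy.
4. The dense volume growth follows from the perimeter growth by monotonicity.

Several ideas are borrowed. Averaging over layers is used in [BC] in the dense phase. Recording left and right boundary lengths is standard in half-plane peeling [AC], and half-plane maps are used to study heights in [BCM]. Section 5, which does not concern distances, follows [CLG, BC]. It is proved here so that no result of [BC] is assumed.

Theorem 1 is proved in Sections 4–7. In [BC], $\mathsf c_a$ is defined as an expectation and is not evaluated. Section 8, which is not needed for Theorem 1, gives the following formula. It appears to be new.

**Theorem 2.** *For $3/2<a<2$,* $\displaystyle\ \mathsf c_a=2\pi\tan\Big(\frac\pi2\cdot\frac{2-a}{a-1}\Big).$

## 3. Quoted results

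Besides textbook probability, we use three results. All predate [BC], and none concerns distances in the dual map.

Put $h(p)=2p\,4^{-p}\binom{2p}{p}$ for $p\ge1$, and $h(p)=0$ for $p\le0$. The function $h$ is nondecreasing, and
$$\sqrt p\le h(p)\le2\sqrt p\quad(p\ge0),\qquad h(p)\sim2\sqrt{p/\pi}.\tag{4}$$

**(Q1) The peeling law** [Bu]. The $\nu$-random walk oscillates, and $\sum_k\nu(k)h(p+k)=h(p)$ for $p\ge1$. For any peeling algorithm, given the past and $P_n=p$, the next step is:

- a new face of degree $2k+2$, for $k\ge0$, with probability $\nu(k)h(p+k)/h(p)$;
- a gluing that removes from the boundary the peeled edge and the $2k-1$ edges to its left, for $k\ge1$, with probability $\frac12\nu(-k)h(p-k)/h(p)$;
- the same gluing to the right, with the same probability.

A gluing fills in an independent Boltzmann disc of perimeter $2k-2$, and $V$ increases by its number of vertices. In particular, $P$ is the $\nu$-walk conditioned to stay positive.

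**(Q2) Pointed discs** ([BDG]; see also [BBG, Bu]). Write $|\mathfrak m|$ for the number of vertices. For $0<g\le1$, summing over maps with root face of degree $2\ell$,
$$\sum_{\mathfrak m}w(\mathfrak m)\,|\mathfrak m|\,g^{|\mathfrak m|-1}=\binom{2\ell}{\ell}x(g)^\ell .$$
Here $x(g)$ is the least positive solution of $x=g+\sum_kq_k\binom{2k-1}{k}x^k$. The parameter $\kappa$ is such that $x(1)=1/(4\kappa)$.

**(Q3) Invariance principles.** Let $U$ be a random walk in $\mathbb R^d$ such that $n\mathbb P(n^{-1/\alpha}U_1\in\cdot)$ converges, away from the origin, to an $\alpha$-stable Lévy measure. Suppose that $\alpha<1$, or that $1<\alpha<2$ and $U$ is centred. Then $(n^{-1/\alpha}U_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to the strictly stable process with that Lévy measure [Rv; Kal, Theorem 16.14]. If $d=1$ and the limit has jumps of both signs, the convergence also holds when both processes are conditioned to stay positive [CC].

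The process $S^\uparrow$ has the scaling property of $S$ and is positive at positive times. After any positive time it evolves as a Doob transform of $S$. So it has negative jumps in every time interval, and almost surely no jump of a prescribed size.

Below, $C$ denotes a finite constant, depending only on $\mathbf q$, that may change from line to line.

## 4. Three lemmas

Let $\mathbb P_p$ be the law of the exploration started with $2p$ old edges, and write $\theta=\theta_1$. By (Q1), given the past at time $\theta_r$, the subsequent steps have law $\mathbb P_{P_{\theta_r}}$.

**Lemma 1.** *For all $p\ge1$ and $K>0$,*
$$\mathbb P_p\big(\inf_nP_n\le K\big)\le2\sqrt{K/p},\qquad \sum_{n\ge0}\mathbb P_p(P_n\le K)\le CK^\alpha .$$
*In particular $P_n\to\infty$ almost surely.*

*Proof.* We may assume $K\ge1$. By (Q1), $1/h(P_n)$ is a positive supermartingale. The maximal inequality and (4) give the first bound.

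Since $h$ is nondecreasing, from any state the next increment of $P$ is at least $16K$ with probability at least $\nu([16K,\infty))\ge K^{-\alpha}/C$. After such a step, by the first bound, $P$ never returns to $[1,K]$ with probability at least $1/2$. Hence
$$\mathbb P_p(P_n\le K)\le CK^\alpha\,\mathbb P_p\big(n\text{ is the last visit to }[1,K]\big).$$
Sum over $n$. ∎

Encode the peeling steps as the increments of a path $(L_n,R_n)$ started at $(0,0)$:

| Step | Increment of $(L,R)$ | Free probability |
|---|---|---|
| new face, $k\ge0$ | $(2k+1,\ 1)$ | $\nu(k)$ |
| left gluing, $k\ge1$ | $(1-2k,\ 1)$ | $\nu(-k)/2$ |
| right gluing, $k\ge1$ | $(0,\ 2k)$ | $\nu(-k)/2$ |

With $X=(L-R)/2$ we have $P_n=p+X_n$. Let $\mathbf P$ be the law under which the increments are i.i.d. with the free probabilities. This law does not depend on $p$, and under it $X$ is a $\nu$-walk. Put $\underline L_n=\min_{0\le i\le n}L_i$.

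**Lemma 2 (one layer).** *Under $\mathbb P_p$,*
$$\theta=\min\{n:\ R_n-\underline L_n\ge2p\}\le 2p.\tag{5}$$
*Define $\theta$ by the same formula under $\mathbf P$. Then the law of $(L_n,R_n)_{n\le\theta}$ under $\mathbb P_p$ has density*
$$M_p=h(p+X_\theta)/h(p)$$
*with respect to its law under $\mathbf P$.*

*Proof.* Let $G_n$ be the number of new edges. A new face adds $2k+1$ of them. A left gluing removes $2k-1$ of them, and if there are too few it takes the remainder from the far end of the old arc. A right gluing removes none, unless it ends the layer.

So before the layer ends, $G_{n+1}=(G_n+L_{n+1}-L_n)^+$, that is, $G_n=L_n-\underline L_n$. The number of old edges is therefore
$$2P_n-G_n=2p-(R_n-\underline L_n).$$
At the last step the right-hand side becomes zero, or negative if a right gluing overshoots the old arc. Since $R_n\ge n$, this proves (5).

For any path and any $n<\theta$, we have $2(p+X_n)\ge2p-R_n+\underline L_n>0$. Hence the ratios of values of $h$ in (Q1) telescope to $M_p$. ∎

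**Lemma 3 (averaging).** *Let $F$ be a function of the initial perimeter and the steps of a layer, and let $F_j$ be its value on the layer from $\theta_j$ to $\theta_{j+1}$. Suppose that $\sup_p\mathbb E_p[F^2]<\infty$ and that $m(p)=\mathbb E_p[F]$ tends to $m$ as $p\to\infty$. Then $r^{-1}\sum_{j<r}F_j\to m$ almost surely.*

*Proof.* The variables $F_j-m(P_{\theta_j})$ are martingale differences bounded in $L^2$, so their averages tend to 0 almost surely. By Lemma 1, $m(P_{\theta_j})\to m$ almost surely. ∎

## 5. Perimeter and volume

**Proposition 4.** *In both phases,*
$$\big(n^{-1/\alpha}P_{\lfloor nt\rfloor},\ n^{-\beta/\alpha}V_{\lfloor nt\rfloor}\big)_{t\ge0}\Rightarrow(\mathsf p_qS^\uparrow_t,\ \mathsf v_qZ_t)_{t\ge0},$$
*and $0<Z_t<\infty$ almost surely for $t>0$.*

*Proof.* If $\alpha>1$, then $\nu$ is centred because the walk oscillates. So (1) and (Q3) give the convergence of the first coordinate.

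*The volume of one disc.* Let $N_\ell$ be the number of vertices of a Boltzmann disc of perimeter $2\ell$. Put $u=4\kappa x(g)$, so that $u\uparrow1$ as $g\uparrow1$. By (Q2) and (1),
$$\mathbb EN_\ell=\frac{\binom{2\ell}{\ell}}{(4\kappa)^\ell\, W^{(\ell)}}\sim\mathsf b_q\ell^\beta,\qquad \frac{\mathbb E[N_\ell\, g^{N_\ell-1}]}{\mathbb EN_\ell}=u^\ell.\tag{6}$$
The numbers $\mu_k=\nu(k-1)h(k)$, $k\ge1$, sum to $h(1)=1$, and $\mu_k\sim\frac{2c}{\sqrt\pi}k^{-\beta}$. The equation for $x(g)$ reads $4\kappa g=u-\sum_k\mu_ku^k/k$. Hence
$$4\kappa(1-g)=\int_u^1\sum_k\mu_k(1-v^{k-1})\,dv .$$
As $v\uparrow1$, the integrand is equivalent to
$$\frac{2c}{\sqrt\pi}\int_0^\infty(1-e^{-(1-v)z})z^{-\beta}\,dz=\frac{2c}{\sqrt\pi}\,\beta\,\Gamma(-\beta)(1-v)^{\beta-1}.$$
Using $\Gamma(-\beta)\Gamma(1+\beta)=\pi/\cos\pi a$, we obtain
$$1-u\sim\big(\mathsf b_q\Gamma(1+\beta)(1-g)\big)^{1/\beta}.$$
Taking $g=\exp(-\lambda\ell^{-\beta})$ in (6) shows that the size-biased law of $N_\ell/\ell^\beta$ converges to the law of $\mathsf b_q\xi_\bullet$. Test this convergence against $\varphi(z)/z$, where $\varphi$ is continuous with compact support in $(0,\infty)$. Since $\mathbb EN_\ell/\ell^\beta\to\mathsf b_q$, we get
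$$N_\ell/\ell^\beta\Rightarrow\mathsf b_q\xi.\tag{7}$$

*Summing the discs.* Let $V^\varepsilon$ count only the discs filled in when $P$ drops by more than $\varepsilon n^{1/\alpha}$. Let $Z^\varepsilon$ count only the jumps at which $\mathsf p_qS^\uparrow$ drops by more than $\varepsilon$.

By Skorokhod representation, assume that the rescaled perimeter converges almost surely. On a bounded time interval, the finitely many retained jumps then converge in time and size. Given $P$, their discs are independent and obey (7). This proves the joint convergence with $V^\varepsilon,Z^\varepsilon$ in place of $V,Z$.

Since $h$ is nondecreasing, $P$ drops by $k$ at a given step with probability at most $\nu(-k)$. By (1) and (6), $\nu(-k)\mathbb EN_{k-1}\le Ck^{-1/2}$. Therefore
$$\mathbb E\big[V_{\lfloor nt\rfloor}-V^\varepsilon_{\lfloor nt\rfloor}\big]\le Cnt\sum_{1\le k\le\varepsilon n^{1/\alpha}}k^{-1/2}\le Ct\sqrt\varepsilon\,n^{\beta/\alpha}.$$
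Applying Fatou's lemma to $V^{\varepsilon'}-V^\varepsilon$ and letting $\varepsilon'\downarrow0$ gives $\mathbb E[Z_t-Z_t^\varepsilon]\le Ct\sqrt\varepsilon$. In particular $Z_t<\infty$. Both errors are nondecreasing in $t$, so these bounds control them uniformly on $[0,t]$, and we may let $\varepsilon\downarrow0$.

Finally, $Z_t>0$ because $S^\uparrow$ has negative jumps in every interval. ∎

## 6. The dilute phase

Let $1<\alpha<3/2$. We apply Lemma 3 to
$$F=\sum_{n<\theta}\frac1{2P_n}.$$

**Step 1: the limit for one layer.** Under $\mathbf P$ the steps are integrable, and $\mathbf E[L_1-R_1]=0$ because $\nu$ is centred. From the table,
$$\mathbf E[L_1+R_1]=\sum_{k\ge0}(2k+2)\nu(k)+\sum_{k\ge1}\nu(-k)=2\mathsf a_q .$$
So $L$ and $R$ both have drift $\mathsf a_q>0$. By the strong law, $\underline L_n$ is bounded, $R_n/n\to\mathsf a_q$ and $X_n/n\to0$. By (5), $\mathbf P$-almost surely as $p\to\infty$,
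$$\frac{\theta}{2p}\to\frac1{\mathsf a_q},\qquad \max_{n\le\theta}\frac{|X_n|}p\to0 .$$
Since $P_n=p+X_n$, it follows that $F\to1/\mathsf a_q$ and $M_p\to1$. By Lemma 2 and Fatou's lemma, for every $\delta>0$,
$$\mathbb P_p\big(|F-1/\mathsf a_q|<\delta\big)=\mathbf E\big[M_p;\ |F-1/\mathsf a_q|<\delta\big]\to1 .$$

**Step 2: moments.** Every step removes an old edge, so $2P_n\ge\theta-n$. With $P_*=\inf_nP_n\le p$, this gives
$$F\le\sum_{j=1}^{2p}\frac1{\max(j,2P_*)}\le1+\log\frac p{P_*}.$$
By Lemma 1, $\mathbb P_p(F>1+z)\le2e^{-z/2}$ for all $p$ and all $z>0$. Thus $\sup_p\mathbb E_p[F^2]<\infty$, and Step 1 gives $\mathbb E_p[F]\to1/\mathsf a_q$.

Recall that $T_n=\sum_{i<n}1/(2P_i)$. Lemma 3 says that $T_{\theta_r}/r\to1/\mathsf a_q$ almost surely. Since $T$ is increasing, $H_n\to\infty$ and $\theta_{H_n}\le n<\theta_{H_n+1}$, we conclude that
$$H_n/T_n\to\mathsf a_q\quad\text{almost surely}.\tag{8}$$

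**Step 3: the scaling limit.** Put $P^{(n)}(u)=n^{-1/\alpha}P_{\lfloor nu\rfloor}$. Then
$$\frac{T_{\lfloor nt\rfloor}}{n^{1-1/\alpha}}=\int_0^{\lfloor nt\rfloor/n}\frac{du}{2P^{(n)}(u)} .$$
If $P^{(n)}$ is replaced by $\max(P^{(n)},\varepsilon)$, the right-hand side converges by the continuous mapping theorem, locally uniformly in $t$ and jointly with Proposition 4. To bound the error, apply Lemma 1 to dyadic ranges of values of $P$:
$$\mathbb E\int_0^\infty\frac{\mathbf 1\{P^{(n)}(u)<\varepsilon\}}{P^{(n)}(u)}\,du\ \le\ Cn^{1/\alpha-1}\sum_{j\ge0:\ 2^j<\varepsilon n^{1/\alpha}}2^{-j}\,2^{j\alpha}\ \le\ C\varepsilon^{\alpha-1}.$$
By Fatou's lemma the same bound holds for $\mathsf p_qS^\uparrow$, so $I$ is finite and continuous. Letting $\varepsilon\downarrow0$ proves (2) with $\mathsf a_qT$ in place of $H$.

By (8), for each $\delta>0$ there is a finite random $K_\delta$ such that $|H_i-\mathsf a_qT_i|\le\delta T_i+K_\delta$ for all $i$. So we may replace $\mathsf a_qT$ by $H$, which proves (2).

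The function $I$ is strictly increasing. It is unbounded, because $I_t$ has the law of $t^{1-1/\alpha}I_1$. Take $n=\lfloor r^{\alpha/(a-2)}\rfloor$. Inverting the third coordinate of (2) gives $\theta_{\lfloor rt\rfloor}/n\Rightarrow I^{-1}(t)$, locally uniformly and jointly with (2). Composition is $J_1$-continuous when the limiting time change is continuous and strictly increasing [Wh, Theorem 3.1]. This gives (3) and completes the proof of (A). ∎

## 7. The dense phase

Let $1/2<\alpha<1$. We apply Lemma 3 to
$$F=\log(P_\theta/p).$$
Under $\mathbf P$, put $Y_p=(1+X_\theta/p)^+$. By Lemma 2 and (4),
$$\mathbb E_p[F^j]=\mathbf E[M_p\log^jY_p]\quad(j=0,1,2),\qquad M_p=\frac{h(pY_p)}{h(p)}\le2\sqrt{Y_p}.\tag{9}$$
The integrand is taken to be 0 when $Y_p=0$.

**Step 1: the limit for one layer.** In every step, one coordinate of the increment of $(L,R)$ is 0 or 1. So the limiting Lévy measure is carried by the axes, and (1) and (Q3) give, under $\mathbf P$,
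$$\frac1{2p}\big(L_{\lfloor tp^\alpha/c\rfloor},R_{\lfloor tp^\alpha/c\rfloor}\big)_{t\ge0}\Rightarrow(\mathcal L_t,\mathcal R_t)_{t\ge0}.\tag{10}$$
Here $\mathcal L$ and $\mathcal R$ are independent strictly $\alpha$-stable processes. With $\gamma=1/(2\cos\pi a)$, their Lévy measures are
$$(\mathbf 1_{x>0}+\gamma\mathbf 1_{x<0})\,|x|^{-a}dx\qquad\text{and}\qquad\gamma\,\mathbf 1_{x>0}\,x^{-a}dx .$$
Their law depends only on $a$. The process $\mathcal A_t=\mathcal R_t-\inf_{u\le t}\mathcal L_u$ is strictly increasing and unbounded. Let $\zeta=\inf\{t:\mathcal A_t\ge1\}$. We claim that
$$Y_p\Rightarrow Y:=(1+\mathcal L_\zeta-\mathcal R_\zeta)^+.\tag{11}$$

Let $J$ be the countable set of the values $\mathcal A_{t-}$ and $\mathcal A_t$ at the jump times of $(\mathcal L,\mathcal R)$. By scaling, the probability that $z\in J$ is the same for all $z>0$. By Fubini's theorem it is zero. So almost surely, either $\zeta$ is a continuity point of $(\mathcal L,\mathcal R)$, or $\mathcal A_{\zeta-}<1<\mathcal A_\zeta$.

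Consider paths converging in $J_1$ to such a limit. After time changes, which do not alter the position at the passage time, they converge locally uniformly. Their passage times tend to $\zeta$, because $\mathcal A$ is strictly increasing. In the second case the passage times eventually equal $\zeta$. In both cases the positions at passage converge. Together with (5) and (10), this proves (11).

**Step 2: moments.** Fix $s\in(1/2,\alpha)$. The function $\psi(z)=(1+z)^s-1$ is increasing and subadditive on $[0,\infty)$, so
$$Y_p^s\le1+\sum_{i=1}^\theta\psi\big((X_i-X_{i-1})^+/p\big).$$
Since $\psi(z)\le\min(z,z^s)$ and $s<\alpha<1$, (1) gives $\mathbf E\psi(X_1^+/p)\le Cp^{-\alpha}$. By (5), $\theta$ is at most the time of the first right gluing with $k\ge p$. That time is geometric, so $\mathbf E\theta\le Cp^\alpha$. Wald's identity now yields
$$\sup_p\mathbf E[Y_p^s]<\infty .$$
Since $s>1/2$, (9) shows that $\sup_p\mathbb E_p[F^2]<\infty$, and that $M_p$ and $M_p\log Y_p$ are uniformly integrable.

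By (4) and (11), these two variables converge in law to $\sqrt Y$ and $\sqrt Y\log Y$; near $Y_p=0$ we use the bound in (9). Hence
$$\mathbf E\sqrt Y=1,\qquad \mathbb E_p[F]\to\mathsf c_a:=\mathbf E\big[\sqrt Y\log Y\big]\in\mathbb R .$$
Lemma 3 gives
$$r^{-1}\log P_{\theta_r}\to\mathsf c_a\quad\text{almost surely}.\tag{12}$$

**Step 3: positivity.** The variable $M=\sqrt Y$ has mean 1, and $\mathsf c_a=2\mathbf E[M\log M]$. By strict convexity, $\mathsf c_a>0$ unless $M=1$ almost surely. With positive probability, $|\mathcal L|$ and $\mathcal R$ stay below $1/3$ until $\mathcal R$ makes a jump larger than 2, and on this event $M=0$. So $\mathsf c_a>0$.

**Step 4: the volume.** By Proposition 4 and the first bound of Lemma 1, the three sequences
$$n^{-1/\alpha}\max_{i\le n}P_i,\qquad n^{-1/\alpha}\min_{i\ge n}P_i,\qquad n^{-\beta/\alpha}V_n$$
are bounded away from 0 and $\infty$ in probability as $n\to\infty$. Fix $0<\varepsilon<\mathsf c_a$ and put $n_\pm=\lfloor e^{\alpha(\mathsf c_a\pm\varepsilon)r}\rfloor$. By (12), with probability tending to 1,
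$$\max_{i\le n_-}P_i<P_{\theta_r}<\min_{i\ge n_+}P_i .$$
On this event $n_-<\theta_r<n_+$, and so $V_{n_-}\le V_{\theta_r}\le V_{n_+}$. Moreover $r^{-1}\log V_{n_\pm}\to\beta(\mathsf c_a\pm\varepsilon)$ in probability. Letting $\varepsilon\downarrow0$ proves (B), and with it Theorem 1. ∎

## 8. Complement: the value of $\mathsf c_a$

We first compute the transition probabilities of the hull perimeter, by a cyclic shift argument in the style of Spitzer [Sp].

**Proposition 5.** *In both phases, for $p,p'\ge1$,*
$$\mathbb P_p(P_\theta=p')=\frac{h(p')}{h(p)}\sum_{n\ge1}\frac{2p}n\,\mathbf P(L_n=2p',\ R_n=2p).$$

*Proof.* Let $v_0,\dots,v_{2p-1}$ be the initial boundary vertices, from left to right. The region explored at the end of the layer is the next hull, so it does not depend on where the layer starts. Call $v_j$ *exposed* if it lies on the boundary of that region, and let $E$ be the number of exposed indices $j$. The last edge peeled is old and one of its endpoints stays on the boundary, so $E\ge1$. Thus
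$$\mathbb P_p(P_\theta=p')=\sum_{j=0}^{2p-1}\mathbb E_p\big[1/E;\ v_j\text{ exposed},\ P_\theta=p'\big].$$
We compute the $j$th term by starting the layer at the edge $v_jv_{j+1}$ and taking the remaining old edges in order. The computation is the same for every $j$, so take $j=0$.

A gluing removes an arc of the boundary. The two ends of the arc merge and stay on the boundary, and its interior vertices leave the boundary. As long as $\underline L_i=0$ and $R_i<2p$, the boundary at time $i$ reads as follows: $v_0$, then $L_i$ new edges, then $v_{R_i}$, then $2p-R_i$ old edges leading back to $v_0$. So $v_0$ leaves the boundary exactly when $L$ becomes negative or $R$ exceeds $2p$. Therefore
$$\{v_0\text{ exposed},\ P_\theta=p',\ \theta=n\}=\{\underline L_n=0,\ L_n=2p',\ R_n=2p\}.$$

On this event the exposed vertices are the $v_{R_i}$, $0\le i<n$, for which $L_i=\min_{i\le k\le n}L_k$. So $E$ is the number of cyclic shifts of the $n$ steps along which $L$ stays nonnegative. Every sequence of steps with $L_n>0$ has at least one such shift, obtained by starting at a minimum of $L$. Since $\mathbf P$ is invariant under cyclic shifts,
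$$\mathbf E\big[1/E;\ \underline L_n=0,\ L_n=2p',\ R_n=2p\big]=\frac1n\,\mathbf P(L_n=2p',\ R_n=2p).$$
Lemma 2 completes the proof. ∎

We need two more classical results.

**Mellin transform** [Zo, §2.6]. Suppose that $\mathbb Ee^{itU}=\exp(-\lambda t^\alpha e^{-i\pi\alpha(\rho-1/2)})$ for $t>0$, where $\alpha<1$, $\lambda>0$ and $0<\rho\le1$. Then for $-1<s<\alpha$,
$$\mathbb E[U^s;\ U>0]=\lambda^{s/\alpha}\,\frac{\sin\pi\rho s}{\sin\pi s}\,\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)} .$$

**Local limit theorem** [Rv]. Let $U$ be a random walk on a planar lattice $\Lambda$ of covolume $D$, and suppose that the differences of its possible steps generate $\Lambda$. If $U_n/b_n$ converges in law to a stable law with density $f$, then
$$b_n^2\,\mathbb P(U_n=z)=Df(z/b_n)+o(1)\quad\text{uniformly in }z\in\Lambda .$$

*Proof of Theorem 2.* For $t>0$, the characteristic exponents of $\mathcal R_1$ and $\mathcal L_1$ are a common positive multiple of
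$$t^\alpha e^{-i\pi\alpha/2}\qquad\text{and}\qquad t^\alpha\big(\gamma^{-1}e^{-i\pi\alpha/2}+e^{i\pi\alpha/2}\big)=t^\alpha e^{-i\pi(3\alpha/2-1)},$$
where we used $\gamma^{-1}=-2\cos\pi\alpha$. So the two laws have the same $\lambda$, with $\rho=1$ and $\rho=2-1/\alpha$ respectively. By independence and the identity $\Gamma(1+z)\Gamma(1-z)=\pi z/\sin\pi z$, for $0<s<\alpha$,
$$\phi(s):=\alpha\,\mathbf E\big[(\mathcal L_1/\mathcal R_1)^s;\ \mathcal L_1>0\big]=\frac{\sin(2\pi s-\pi s/\alpha)}{\sin(\pi s/\alpha)} .$$
In particular,
$$\phi(1/2)=1,\qquad \phi'(1/2)=-2\pi\cot\frac{\pi}{2\alpha}.\tag{13}$$

Let $f_L$ and $f_R$ be the densities of $\mathcal L_1$ and $\mathcal R_1$. The walk $(L,R)$ lives on the lattice of integer pairs with even sum, which has covolume 2. The differences of the steps $(-1,1)$, $(-3,1)$ and $(0,2)$ generate this lattice. So the local limit theorem applies, with $b_n=2(cn)^{1/\alpha}$.

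Fix $y>0$ and take $p'=\lceil py\rceil$ in Proposition 5. Put $u_n=2p/b_n$, and keep only the terms for which $u_n$ lies in a fixed compact subinterval of $(0,\infty)$. As $p\to\infty$,
$$p\,\mathbb P_p(P_\theta=\lceil py\rceil)\ge(\sqrt y+o(1))\sum_n\frac{u_n^2}{n}\big(f_L(yu_n)f_R(u_n)+o(1)\big),$$
with errors uniform over the retained $n$. Since $u_n-u_{n+1}\sim u_n/(\alpha n)$, this is a Riemann sum. Enlarging the interval gives
$$\liminf_{p\to\infty}p\,\mathbb P_p(P_\theta=\lceil py\rceil)\ge\chi(y):=\alpha\sqrt y\int_0^\infty uf_L(yu)f_R(u)\,du .$$

The integral is the density of $\mathcal L_1/\mathcal R_1$ at $y$, so $\int_0^\infty\chi=\phi(1/2)=1$. The functions $y\mapsto p\,\mathbb P_p(P_\theta=\lceil py\rceil)$ are also probability densities on $(0,\infty)$. By Scheffé's argument they converge to $\chi$ in $L^1$. So the limit law of $P_\theta/p$ under $\mathbb P_p$ has density $\chi$. The $L^2$ bound from Step 2 of Section 7 and (13) now give
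$$\mathsf c_a=\int_0^\infty\chi(y)\log y\,dy=\phi'(1/2)=2\pi\tan\Big(\frac\pi2\cdot\frac{2-a}{a-1}\Big).\qquad∎$$

## References

[AC] O. Angel, N. Curien, Percolations on random maps I: half-plane models, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015).

[BBG] G. Borot, J. Bouttier, E. Guitter, A recursive approach to the O(n) model on random maps via nested loops, *J. Phys. A* 45 (2012).

[BC] T. Budd, N. Curien, Geometry of infinite planar maps with high degrees, *Electron. J. Probab.* 22 (2017); arXiv:1602.01328.

[BCM] T. Budd, N. Curien, C. Marzouk, Infinite random planar maps related to Cauchy processes, *J. Éc. polytech. Math.* 5 (2018); arXiv:1704.05297.

[BDG] J. Bouttier, P. Di Francesco, E. Guitter, Planar maps as labeled mobiles, *Electron. J. Combin.* 11 (2004).

[Bu] T. Budd, The peeling process of infinite Boltzmann planar maps, *Electron. J. Combin.* 23 (2016); arXiv:1506.01590.

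[CC] F. Caravenna, L. Chaumont, Invariance principles for random walks conditioned to stay positive, *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008).

[CLG] N. Curien, J.-F. Le Gall, Scaling limits for the peeling process on random maps, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017).

[Cu] N. Curien, *Peeling Random Planar Maps*, Lecture Notes in Math. 2335, Springer, 2023.

[Kal] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[Kam] E. Kammerer, Scaling limit of first passage percolation geodesics on planar maps, arXiv:2412.02666.

[LGM] J.-F. Le Gall, G. Miermont, Scaling limits of random planar maps with large faces, *Ann. Probab.* 39 (2011).

[Rv] E. L. Rvačeva, On domains of attraction of multi-dimensional distributions, *Selected Transl. Math. Statist. Probab.* 2 (1962).

[Sp] F. Spitzer, A combinatorial lemma and its application to probability theory, *Trans. Amer. Math. Soc.* 82 (1956).

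[Wh] W. Whitt, Some useful functions for functional limit theorems, *Math. Oper. Res.* 5 (1980).

[Zo] V. M. Zolotarev, *One-dimensional Stable Distributions*, Amer. Math. Soc., 1986.
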